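\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Simple noncommutative surfaces with additive group actions]{Simple noncommutative surfaces with an action of the additive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
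\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We classify the finitely generated simple complex domains of Gelfand--Kirillov dimension less than three which admit a non-zero locally nilpotent derivation. Up to Morita equivalence, they are the algebras $\D(C,V)$ attached to a smooth affine curve $C$ with formal connections at finitely many points, and all such data occur. If the Makar-Limanov invariant is trivial, then the algebra is Morita equivalent to a quantized Danielewski surface. In all other cases its Morita class determines $(C,V)$ up to a twist of rank one. As an application we obtain an analogue, for the first Weyl algebra, of Miyanishi's characterization of the affine plane.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

All algebras are defined over $\C$ and all curves are irreducible. A finitely generated domain of Gelfand--Kirillov dimension two may be regarded as a noncommutative affine surface. Actions of the additive group on it correspond to locally nilpotent derivations. We call an algebra $A$ \emph{ruled} if it is a finitely generated simple domain with $\GK A<3$ which has a non-zero locally nilpotent derivation. The basic example is the Weyl algebra $A_1$. This paper answers the following question.

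\begin{question}
What are the ruled algebras, and how can one recognize the Weyl algebra among them, up to Morita equivalence?
\end{question}

The commutative counterpart is well understood. Normal affine surfaces with an additive group action were described by \name{Fieseler} \cite{Fi94}. \name{Miyanishi} \cite{Mi75} proved that such a surface is the plane if it is factorial and has only constant units. If its Makar-Limanov invariant and its canonical class are trivial, then it is a Danielewski surface $\{uv=p(h)\}$, by \name{Bandman} and \name{Makar-Limanov} \cite{BML01} and \name{Daigle} \cite{Da08}.

On the noncommutative side, \name{Bell} and \name{Rogalski} \cite{BR16} settled the corresponding question for the multiplicative group: they classified the $\Z$-graded simple domains of dimension two up to Morita equivalence. For the additive group the known answer is birational. \name{Bell} and \name{Smoktunowicz} \cite{BS12} showed that a ruled algebra embeds into the ring $\D(C)$ of differential operators on a curve and has the same division ring of fractions. The domains Morita equivalent to $\D(C)$ are described in \cite{SS88}, \cite{CH94} and \cite{BW07}. We will see that they form only a small part of the picture.

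Let $C$ be a smooth affine curve. A \emph{fibre datum} $V$ on $C$ assigns to each $c\in C$ a non-zero formal meromorphic connection $V_c$ whose socle is multiplicity free, and which is trivial of rank one for almost all $c$. Irregular and ramified connections are allowed. We denote by $\D(C,V)$ the algebra of rational differential operators on $C$ which preserve a standard lattice in every $V_c$ (see Section \ref{sec:alg}).

\begin{theorem}\label{main1}
$(a)$ For every smooth affine curve $C$ and every fibre datum $V$, the algebra $\D(C,V)$ is ruled and noetherian. Its Morita class does not depend on the choice of the standard lattices.

$(b)$ Every ruled algebra is Morita equivalent to some $\D(C,V)$. More precisely, the ruled algebras are exactly the endomorphism rings of the non-zero projective right ideals of the algebras $\D(C,V)$.
\end{theorem}

Recall that the \emph{Makar-Limanov invariant} $\ML(A)$ is the intersection of the kernels of all locally nilpotent derivations of $A$. For a non-constant polynomial $p$, let $A(p)$ be the algebra of differential operators generated by
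$$u,\qquad h=u\partial_u,\qquad v=u^{-1}p(h).$$
Then $uv=p(h)$ and $vu=p(h+1)$, so $A(p)$ is a quantized Danielewski surface (see \cite{Ba93}, \cite{Ho93}). Tensoring every $V_c$ with $d+\omega$, where $\omega$ is a rational $1$-form on $C$, gives a new fibre datum, called a \emph{twist} of $V$.

\begin{theorem}\label{main2}
Let $A$ be a domain which is Morita equivalent to $\D(C,V)$. The following are equivalent:

$(a)$ $\ML(A)=\C$;

$(b)$ $C\cong\mathbb{A}^1$, and some twist of $V$ is trivial away from one point and regular singular at that point;

$(c)$ $A$ is Morita equivalent to $A(p)$ for some $p$.
\end{theorem}

In the remaining cases the fibre datum is a complete invariant.

\begin{theorem}\label{main3}
Assume that $\ML(\D(C,V))\neq\C$. Then $\D(C',V')$ is Morita equivalent to $\D(C,V)$ if and only if there is an isomorphism $C'\cong C$ which takes $V'$ to a twist of $V$.
\end{theorem}

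We also compute the Grothendieck group $G_0$ of finitely generated modules (see Proposition \ref{classgroup}). This gives the following form of \name{Miyanishi}'s theorem.

\begin{theorem}\label{main4}
A ruled algebra $A$ is Morita equivalent to $A_1$ if and only if $G_0(A)\cong\Z$ and every derivation of $A$ is inner.
\end{theorem}

\begin{remark}
Let $C=\mathbb{A}^1$, let $V_0=e^{1/t}\,\C((t))$ with $t^m=u$ and $m\geq2$, and let all other $V_c$ be trivial. Then $G_0(\D(C,V))=\Z\oplus\Z/m$. By Theorems \ref{main2} and \ref{main3}, this algebra is Morita equivalent neither to a ring of differential operators on a smooth curve nor to any $A(p)$.
\end{remark}

\begin{remark}
We do not treat non-simple algebras, and we do not discuss when two of the algebras $A(p)$ are Morita equivalent to each other.
\end{remark}

To prove Theorem \ref{main1}(b) we show that the duals of the modules $A/bA$, with $b$ in the kernel of the derivation, are lattices in formal connections, and that $A$ is their full stabilizer. The converse rests on a density theorem (Proposition \ref{density}). The use of stabilizers of lattices goes back to \name{Cannings} and \name{Holland} \cite{CH94}, where all connections are trivial. A relation between noncommutative surfaces and singularities of differential equations appears in the work of \name{Rains} \cite{Ra19}, for surfaces given in advance as blow-ups.

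\section{Preliminaries}

Let $K$ be the function field of a curve and let $\D=K[\partial]$ be its ring of differential operators. It is a left and right Euclidean domain. We write $F_k$ for the filtration by order. If $b\in K$ is non-constant, then $\ad b$ lowers every positive order by exactly one. Hence $\ad b$ is locally nilpotent with kernel $K$.

\begin{definition}
A subalgebra $A\subset\D$ is \emph{full} if $A\not\subset K$ and $\Frac(A\cap K)=K$.
\end{definition}

Let $A$ be full and put $B=A\cap K$. Taking commutators with elements of $B$, we see that $A$ contains an operator of order one, and that every non-zero ideal of $A$ meets $B\setminus\{0\}$. Hence $KA=AK=\D$, so $\D$ is the Ore localization of $A$ at $B\setminus\{0\}$. For $b\in B$ and $a\in F_kA$, the binomial formula for $\ad b$ gives
\begin{equation}\label{ore}
ab^n\in b^{n-k}A\quad\text{and}\quad b^na\in Ab^{n-k}\qquad(n\geq k).
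\end{equation}

The next result is essentially contained in \cite{BS12}. We recall the proof.

\begin{proposition}\label{embed}
Let $A$ be a finitely generated noncommutative domain with $\GK A<3$, and let $\delta\neq0$ be a locally nilpotent derivation. Then $A$ is a full subalgebra of $K[\partial]$, for the function field $K$ of a curve, in such a way that $A\cap K=\ker\delta$.
\end{proposition}

\begin{proof}
Put $B=\ker\delta$ and choose $y$ with $\delta y\in B\setminus\{0\}$. The sum $\sum By^i$ is direct, so $\GK B\leq\GK A-1<2$. Bergman's gap theorem \cite{KL00} gives $\GK B\leq1$. Hence $B$ is commutative, by \cite{SW84} and Tsen's theorem.

The domain $A$ is Ore, and $\delta$ extends to its division ring of fractions $Q$. Let $K$ be the kernel of $\delta$ in $Q$. For $f\in K$ write $fa=a'$ with $a,a'\in A$ and $a\neq0$. Applying the highest power of $\delta$ which does not kill $a$, we get $f\in\Frac B$. Thus $K=\Frac B$.

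The element $\partial=(\delta y)^{-1}y$ satisfies $\delta\partial=1$. So $\ad\partial$ preserves $K$, and $A\subset\bigoplus K\partial^i$. Since $A$ is noncommutative, $\ad\partial$ is non-zero on $K$, and $K$ has transcendence degree one. The coefficients of the generators of $A$ lie in a finitely generated $\partial$-stable subfield. This subfield contains $B$, so it equals $K$.
\end{proof}

In particular, $\ker\delta$ is the centralizer of each of its non-constant elements. Therefore $\ML(A)=\C$ if and only if $A$ has two non-zero locally nilpotent derivations with different kernels.

Let $c$ be a point of a smooth curve, with local parameter $z$. Put $\OO_c=\C[[z]]$, $K_c=\C((z))$ and $\D_c=K_c[\partial_z]$. A \emph{connection} at $c$ is a $\D_c$-module of finite dimension over $K_c$. A \emph{lattice} in it is a $\C$-subspace which lies between two finitely generated $\OO_c$-submodules of full rank. We use the same word for finite sums of connections at different points. Operators act continuously, and they map each lattice into some lattice.

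Let $J_m$ be the connection $K_c\otimes\C[\nu]/(\nu^m)$ on which $z\partial_z$ acts as $z\partial_z+\nu$. We use the Levelt--Turrittin classification in the following form (see \cite[Chapter 3]{PS03}).

(a) Every connection is a direct sum of connections $U\otimes J_m$ with $U$ irreducible. The connection $U\otimes J_m$ is uniserial of length $m$, and all its composition factors are $U$.

(b) The irreducible connections are the $e^{\varphi}t^{\alpha}\C((t))$, where $t^r=z$, $\alpha\in\C$, and $\varphi\in t^{-1}\C[t^{-1}]$ has $r$ distinct conjugates under $t\mapsto\zeta t$, $\zeta^r=1$. The orbit of $\varphi$ and the class of $\alpha$ modulo $\Z$ form a complete invariant.

(c) If $L$ is a monic polynomial in $z\partial_z$ over $\OO_c$, then $\D_c/\D_cL$ is \emph{regular singular}, that is, all its composition factors have the form $z^\alpha K_c$.

The classification holds over every algebraically closed field of characteristic zero. This has the following consequence.

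(d) Let $\kk\supset\C$ be a field. After extension of scalars to $\kk((z))$, the irreducible connections remain irreducible and pairwise non-isomorphic, their endomorphism ring is $\kk$, and $U\otimes J_m$ remains uniserial.

For a subalgebra $A\subset\D$ we denote by $\CC_c(A)$ the class of connections at $c$ which contain an $A$-stable lattice. It is closed under finite direct sums and subquotients.

\section{The algebras $\D(C,V)$}\label{sec:alg}

Let $C$ be a smooth affine curve with coordinate ring $R$ and function field $K$. A non-zero connection at $c$ is \emph{basic} if it has the form
\begin{equation}\label{basic}
\bigoplus_i U_i\otimes J_{m_i},\qquad U_i\text{ irreducible and pairwise non-isomorphic.}
\end{equation}
Put $r_i=\dim_{K_c}U_i$, $E_i=\C[\nu]/(\nu^{m_i})$ and $E=\prod E_i$. The algebra $E$ acts on \eqref{basic} and commutes with $\D_c$. A lattice is \emph{standard} if it equals $\bigoplus\Lambda_i$, where $\Lambda_i=\Gamma_i\otimes E_i$ and the lattice $\Gamma_i\subset U_i$ is an $\OO_c$-module.

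\begin{definition}
A \emph{fibre datum} is a family $V=(V_c)_{c\in C}$ of basic connections with $V_c=K_c$ for almost all $c$. For lattices $\Lambda_c\subset V_c$, equal to $\OO_c$ for almost all $c$, we put
$$\D(\Lambda)=\{P\in\D\mid P\Lambda_c\subset\Lambda_c\text{ for all }c\in C\}.$$
If all $\Lambda_c$ are standard, we denote this algebra by $\D(C,V)$.
\end{definition}

Every element of $\D$ has a non-zero left $R$-multiple in $\D(\Lambda)$. So $\D(\Lambda)$ is full, and $\D(C,V)\cap K=R$. The automorphisms of $\D$ which fix $K$ pointwise are the maps $\partial\mapsto\partial+f$ with $f\in K$. They correspond to the twists of $V$.

We will prove the next two results in Sections \ref{sec:density} and \ref{sec:fg}.

\begin{proposition}\label{exist}
The algebra $A=\D(C,V)$ is simple, finitely generated and noetherian. The class $\CC_c(A)$ consists of the subconnections of the powers of $V_c$.
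\end{proposition}

\begin{proposition}\label{classgroup}
We have $G_0(\D(C,V))\cong\Z\oplus\Cl(C,V)$. Here $\Cl(C,V)$ has one generator $S_{c,i}$ for each summand \eqref{basic} of each $V_c$, and the relations
$$\sum_{c\in C}\ord_c(f)\sum_i m_{c,i}\,r_{c,i}\,S_{c,i}=0,\qquad f\in K^*.$$
\end{proposition}

\begin{lemma}\label{context}
Let $\Lambda$ and $\Lambda'$ be two families of lattices in $V$. If $A=\D(\Lambda)$ and $A'=\D(\Lambda')$ are simple, then they are Morita equivalent.
\end{lemma}

\begin{proof}
Let $M$ be the set of $P\in\D$ with $P\Lambda_c\subset\Lambda'_c$ for all $c$, and define $M'$ symmetrically. Both contain non-zero elements of $R$. The non-zero ideals $MM'\subset A'$ and $M'M\subset A$ are therefore the unit ideals.
\end{proof}

Finite generation is a Morita invariant \cite{MS81}. Indeed, in a Morita context between $A$ and $A'$, write $1=\sum m_im_i'$ in $A'$ and $1=\sum n_j'n_j$ in $A$. Then $A'$ is generated by the products $mam'$, where $m\in\{m_i,n_j\}$, $m'\in\{m_i',n_j'\}$, and $a$ is $1$ or a generator of $A$.

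\begin{lemma}\label{transport}
Let $A\subset\D$ be full, with division ring of fractions $Q$, and let $A'$ be a domain Morita equivalent to $A$. Then $A'=\End_A(M)\subset Q$ for some right ideal $M$. After a conjugation in $Q$, the algebra $A'$ is a full subalgebra of $\D$, and
$$fAg\subset A',\qquad gA'f\subset A$$
for some non-zero $f,g\in A\cap K$. Moreover, $\CC_c(A')=\CC_c(A)$ for all $c$.
\end{lemma}

\begin{proof}
Write $A'=\End_A(M)$ with a progenerator $M$ of rank $r$. Then $A'$ is an order in the algebra of $r\times r$ matrices over $Q$. So $r=1$, and we may take for $M$ a right ideal. Write $M\D=q\D$ and replace $M$ by $q^{-1}M$. Now $MK=\D$, so $A'\subset\D$ and $M$ contains some non-zero $f\in A\cap K$. Since $M$ is finitely generated, $gM\subset A$ for some non-zero $g\in A\cap K$. This gives both inclusions, and the first one shows that $A'$ is full.

If $\Lambda$ is an $A$-stable lattice, then $A'f\Lambda$ is $A'$-stable and lies between $f\Lambda$ and $g^{-1}\Lambda$. The other direction is symmetric.
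\end{proof}

\begin{lemma}\label{daniel}
Let $p=\prod(h-\alpha_i)^{m_i}$, where the $\alpha_i$ are distinct modulo $\Z$. Let $V_0=\bigoplus u^{\alpha_i}K_0\otimes J_{m_i}$, and let $V_c$ be trivial for $c\in\mathbb{A}^1\setminus\{0\}$. Then $\D(\mathbb{A}^1,V)=A(p)$ for the lattices given by $\Gamma_i=u^{\alpha_i}\OO_0$ and by $\OO_c$ for $c\neq0$.
\end{lemma}

\begin{proof}
The algebra $\D(\mathbb{A}^1,V)$ lies in $\C[u^{\pm1}][h]$ and contains $u$ and $h$. So it is graded by the eigenvalues of $\ad h$. For $j>0$, the operator $u^{-j}g(h)$ preserves $\Lambda_0$ if and only if $g(\alpha_i+l+\nu)=0$ in $E_i$ for all $i$ and all $0\leq l<j$. This means that $p(h)p(h-1)\cdots p(h-j+1)$ divides $g$, that is, $u^{-j}g(h)\in v^j\C[h]$.
\end{proof}

\section{Proof of the Main Results}

We need two more statements, which are proved in Sections \ref{sec:lattices} and \ref{sec:last}.

\begin{proposition}\label{structure}
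Let $A\subset\D$ be a finitely generated simple full subalgebra. Then $A\cap K$ is finitely generated. If $C$ is the normalization of $\Spec(A\cap K)$, then there is a fibre datum $V$ on $C$ with the following properties.

$(a)$ The class $\CC_c(A)$ consists of the subconnections of the powers of $V_c$, and each of them contains exactly one $A$-stable lattice.

$(b)$ The stable lattices $\Lambda_c\subset V_c$ are equal to $\OO_c$ for almost all $c$, and $A=\D(\Lambda)$.
\end{proposition}

\begin{proposition}\label{second}
Suppose that $\D(C,V)$ contains an element $L\notin K$ such that $\ad L$ is locally nilpotent on $\D(C,V)$. Then $(C,V)$ satisfies condition $(b)$ of Theorem \ref{main2}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main1}]
A finitely generated full subalgebra of $\D$ lies in the ring of differential operators on a smooth affine curve, so it has dimension at most two. It carries the locally nilpotent derivations $\ad b$ with $b\in A\cap K$. Hence it is ruled if it is simple. Now (a) follows from Proposition \ref{exist} and Lemma \ref{context}.

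By Propositions \ref{embed} and \ref{structure}, a ruled algebra has the form $\D(\Lambda)$. It is Morita equivalent to $\D(C,V)$ by Lemma \ref{context}, and it is the endomorphism ring of a projective right ideal by Lemma \ref{transport}. Conversely, a non-zero projective right ideal of the simple noetherian ring $\D(C,V)$ is a progenerator. Its endomorphism ring is a finitely generated simple domain, which is full by Lemma \ref{transport}.
\end{proof}

\begin{lemma}\label{MLinv}
Let $A$ and $A'$ be Morita equivalent ruled algebras. If $\ML(A)=\C$, then $\ML(A')=\C$.
\end{lemma}

\begin{proof}
By Proposition \ref{embed}, two different kernels give two different order functions $\ord_1$ and $\ord_2$ on $Q$. Both are invariant under conjugation. Fix an embedding $A'=\End_A(M)\subset Q$. By Lemma \ref{transport}, the subalgebra $B_i'=\{a\in A'\mid\ord_ia\leq0\}$ is larger than $\C$. For any non-constant $b\in B_i'$, the derivation $\ad b$ is locally nilpotent with kernel $B_i'$, and $\ord_ia$ is the largest $k$ with $(\ad b)^ka\neq0$. So $B_1'=B_2'$ would imply $\ord_1=\ord_2$ on $A'$, and hence on $Q$.
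\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (a). By Lemma \ref{MLinv}, the algebra $\D(C,V)$ has a non-zero locally nilpotent derivation whose kernel contains some $L\notin K$. Proposition \ref{embed} shows that $\ad L$ is locally nilpotent. So (b) follows from Proposition \ref{second}. Lemma \ref{daniel} shows that (b) implies (c).

In $A(p)$ we have $[v,u]\in\C[h]$ and $[v,g(h)]=(g(h+1)-g(h))v$. Hence $\ad u$ and $\ad v$ are locally nilpotent, and their kernels are different. So (c) implies (a), again by Lemma \ref{MLinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The condition is sufficient because twists come from automorphisms of $\D$. Conversely, let $A=\D(C,V)$ and $A'=\D(C',V')$ be Morita equivalent, and embed $A'$ into $\D$ as in Lemma \ref{transport}. By Lemma \ref{MLinv}, all non-zero locally nilpotent derivations of $A'$ have the same kernel. Hence $A'\cap K$ is the coordinate ring $R'$ of $C'$. We have $fgR\subset R'$ and $fgR'\subset R$. Both rings are Dedekind domains, so $R=R'$.

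Localization now identifies the rings of rational differential operators on $C'$ and on $C$. This identification is the composition of an isomorphism $C'\cong C$ and a twist. It matches the classes $\CC_c$ by Lemma \ref{transport}. By Proposition \ref{exist}, the class $\CC_c(A)$ determines the basic connection $V_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Both conditions are Morita invariant, the second being the vanishing of the first Hochschild cohomology. Both hold for $A_1$. For the converse we may assume that $A=\D(C,V)$. Then $\Cl(C,V)=0$ by Proposition \ref{classgroup}. For every $c$, this group maps onto the quotient of $\bigoplus_i\Z S_{c,i}$ by the element $\sum_im_{c,i}r_{c,i}S_{c,i}$. Hence every $V_c$ has rank one.

Since $C$ is affine, there is a rational $1$-form with any prescribed principal parts on $C$. So a twist makes $V$ trivial, and we may assume that $A=\D(C)$. Every regular $1$-form $\omega$ defines a derivation of $\D(C)$ which kills $R$ and sends a vector field $\xi$ to $\omega(\xi)$. It is inner only if $\omega$ is exact. Thus $H^1(C,\C)=0$, and $C\cong\mathbb{A}^1$.
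\end{proof}

\section{Stable lattices}\label{sec:lattices}

In this section we prove Proposition \ref{structure}. Put $B=A\cap K$. Since $A$ is simple and infinite-dimensional, it has no non-zero finite-dimensional modules.

Let $\overline C$ be the smooth projective curve of $K$, and let $C$ be the set of points where all elements of $B$ are regular. The generators of $A$ have only finitely many poles, so $\overline C\setminus C$ is finite and non-empty. Call $b\in B$ \emph{proper} if it has a pole at every point of $\overline C\setminus C$. A general linear combination of suitable elements of $B$ is proper. For such $b$, the ring $R=\OO(C)$ is finite over $\C[b]$. Hence $B$ is finitely generated, with normalization $R$. Every non-zero element of $B$ divides a proper element, and every $c\in C$ is a zero of a proper element.

\begin{lemma}\label{unique}
A finite sum of connections contains at most one $A$-stable lattice.
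\end{lemma}

\begin{proof}
If $\Lambda$ and $\Lambda'$ are stable, then $(\Lambda+\Lambda')/(\Lambda\cap\Lambda')$ is a finite-dimensional $A$-module.
\end{proof}

Hence the stable lattice is compatible with direct sums and with passing to subconnections.

\begin{lemma}\label{length}
For $b\in B\setminus\{0\}$, the right module $A/bA$ has finite length.
\end{lemma}

\begin{proof}
The left $B$-module $F_kA$ is torsion free of rank $k+1$. By the Krull--Akizuki lemma, $\dim F_kA/bF_kA\leq(k+1)e$, where $e=\dim B/bB$. Let $G\subset F_NA$ be a finite-dimensional generating subspace which contains $1$. The image of $G^n$ in $A/bA$ has dimension at most $(Nn+1)e$.

Let $T_0\subsetneq\dots\subsetneq T_\ell$ be submodules, and choose $x_i\in T_i\setminus T_{i-1}$, all in the image of $G^{n_0}$. The module generated by $x_i$ modulo $T_{i-1}$ is infinite-dimensional. So $x_iG^n$ has dimension greater than $n$ modulo $T_{i-1}$. Thus $\ell n\leq(N(n+n_0)+1)e$ for all $n$, and $\ell\leq Ne$.
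\end{proof}

\begin{lemma}\label{dual}
Let $b$ be proper. The left $A$-module $\Lambda(b)=\Hom_\C(A/bA,\C)$ is a lattice in a sum $\bigoplus_{b(c)=0}V(b)_c$ of connections.
\end{lemma}

\begin{proof}
Put $T=A/bA$. By \eqref{ore}, the element $b$ acts locally nilpotently on $T$. So $\Lambda(b)$ is $b$-adically complete. The space $\Lambda(b)/b\Lambda(b)$ is dual to $\ker(b|_T)=\End_A(T)$. It is finite-dimensional by Lemma \ref{length}, because a simple module of countable dimension over $\C$ has only scalar endomorphisms. Hence $\Lambda(b)$ is a finitely generated $\C[[b]]$-module. Its torsion submodule is finite-dimensional, and it is $A$-stable by \eqref{ore}. So it vanishes.

The localization $V(b)=\Lambda(b)[b^{-1}]$ is a finitely generated module over
$$B\otimes_{\C[b]}\C((b))=K\otimes_{\C(b)}\C((b))=\prod_{b(c)=0}K_c,$$
and $\Lambda(b)$ is a lattice in it. All non-zero elements of $B$ act bijectively, so $V(b)$ is a $\D$-module. The action is continuous by \eqref{ore}. Hence the Leibniz rule extends from $K$ to $\prod K_c$.
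\end{proof}

\begin{lemma}\label{bounded}
Let $b$ be proper with $b(c)=0$. Every $W\in\CC_c(A)$ embeds into a power of $V(b)_c$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset W$ be the stable lattice, and let $\lambda_1,\dots,\lambda_s$ be a basis of the dual of $\Lambda/b\Lambda$. The map
$$\Lambda\to\Lambda(b)^s,\qquad w\mapsto\big(a\mapsto\lambda_j(aw)\big)_j,$$
is $A$-linear, and hence $b$-adically continuous. So it extends to a morphism of connections $W\to V(b)_c^s$. Let $W'$ be the kernel. Taking $a=1$ we get $\Lambda\cap W'\subset b\Lambda\cap W'=b(\Lambda\cap W')$. Thus $W'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{structure}]
By Lemma \ref{bounded}, the class $\CC_c(A)$ contains only finitely many irreducible connections $U_i$. For each of them there is a largest $m_i$ with $U_i\otimes J_{m_i}\in\CC_c(A)$. Put $V_c=\bigoplus U_i\otimes J_{m_i}$. Together with Lemma \ref{unique}, this gives (a).

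Fix an operator of order one in $A$. For almost all $c$, its leading coefficient is a unit at $c$, the algebra $A$ lies in $\OO_c[\partial_z]$, and $B$ is dense in $\OO_c$. At such a point the stable lattices are exactly the $\OO_c[\partial_z]$-stable ones. A connection with such a lattice is trivial. Hence $V_c=K_c$ and $\Lambda_c=\OO_c$.

Let $P\in\D$ preserve all $\Lambda_c$. Write $P=b^{-1}a$ with $a\in A$ and $b$ proper. By (a) and Lemmas \ref{unique} and \ref{dual}, the operator $P$ preserves $\Lambda(b)$. So for every $\lambda\in\Lambda(b)$ there is $\lambda'\in\Lambda(b)$ with $a\lambda=b\lambda'$. Evaluating at $1$ gives $\lambda(a)=\lambda'(b)=0$. Thus $a\in bA$ and $P\in A$, which proves (b).

It remains to check that $V_c\neq0$. Otherwise, take $f\in K$ whose only pole on $C$ is $c$, and which vanishes to high order at the other exceptional points. Then $f$ preserves all the lattices. So $f\in A\cap K\subset R$, a contradiction.
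\end{proof}

\section{Density}\label{sec:density}

Let $V_c$ be a basic connection with a standard lattice $\Lambda=\bigoplus\Lambda_i$. A linear map from $\Lambda$ to a discrete vector space is \emph{continuous} if it vanishes on some $z^j\Lambda$. We write $\Hom^{\mathrm{ct}}$ for such maps, and $\Lambda^\vee=\Hom^{\mathrm{ct}}_\C(\Lambda,\C)$. The following variant of Jacobson's density theorem controls an operator on the whole lattice.

\begin{proposition}\label{density}
Every continuous $E$-linear map $\Lambda\to V_c/z^n\Lambda$ is induced by an element of $\D_c$.
\end{proposition}

\begin{proof}
Multiplying by $z^{-n}$, we may assume that $n=0$. Let $H$ be the space of all such maps. We show that a linear form $\tau$ on $H$ which vanishes on the image of $\D_c$ is zero.

Choose an $\OO_c$-basis of $\Gamma_i$. Let $\varepsilon_{i\beta}\colon U_i\otimes J_{m_i}\to K_c$, $1\leq\beta\leq r_i$, be the coordinates of the coefficient of $\nu^{m_i-1}$. An $E_i$-linear map to $(U_i/\Gamma_i)\otimes E_i$ is determined by this coefficient, which can be an arbitrary $\C$-linear map. So $H=\bigoplus_i\Hom^{\mathrm{ct}}_\C(\Lambda_i,U_i/\Gamma_i)$. Therefore there are $v_{i\beta l}\in\Lambda_i$ such that
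$$\tau(\phi)=\sum_{i,\beta}\sum_{l\geq0}\Res\big(z^l\varepsilon_{i\beta}(\phi(v_{i\beta l}))\,dz\big).$$
Introduce a new variable $w$ and put $v_{i\beta}=\sum_lv_{i\beta l}w^l$. Evaluating $\tau$ on the operators $z^j\partial_z^k$ for all $j\in\Z$, we find
\begin{equation}\label{diagonal}
\sum_{i,\beta}\varepsilon_{i\beta}(\partial_z^kv_{i\beta})\Big|_{w=z}=0\qquad\text{for all }k\geq0.
\end{equation}

Put $\kk=\C((w))$ and $\FF=\Frac\C[[z,w]]$. With the derivation $\partial_z$, the field $\FF$ is a differential subfield both of $\kk((z))$ and of $\Omega=\kk((z-w))$. The connection $U_i\otimes J_{m_i}$ has no singularity at $z=w$. So over $\kk[[z-w]]$ there is a horizontal linear form $s_{i\beta}$ on it which agrees with $\varepsilon_{i\beta}$ at $z=w$. By \eqref{diagonal}, all derivatives of $\sum s_{i\beta}(v_{i\beta})$ vanish at $z=w$. Hence $(v_{i\beta})$ lies in the kernel of the morphism
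$$s=\sum s_{i\beta}\colon\ \bigoplus_i\big((U_i\otimes J_{m_i})\otimes_{K_c}\FF\big)^{r_i}\longrightarrow\Omega$$
of differential modules over $\FF$.

We claim that $s$ is injective. By fact (d), the modules $U_i\otimes\FF$ are simple and pairwise non-isomorphic, with endomorphism ring $\kk$, and the socle of the $i$-th summand is the image of $\nu^{m_i-1}$. So every simple submodule of the source has the form
$$\{(\kappa_\beta\,\nu^{m_i-1}y)_\beta\mid y\in U_i\otimes\FF\}$$
for some $i$ and some $\kappa_\beta\in\kk$, not all zero. If $s$ killed it, then $\sum_\beta\kappa_\beta s_{i\beta}$ would vanish on $\nu^{m_i-1}U_i$. This is impossible, because at $z=w$ the forms $s_{i\beta}$ restrict to a basis of the dual of that space. So $s$ is injective, all $v_{i\beta}$ vanish, and $\tau=0$.
\end{proof}

Now let $A=\D(C,V)$, and let $A_c\subset\D_c$ be the stabilizer of $\Lambda_c$. The $\OO_c$-module $F_kA_c$ spans $F_k\D_c$. No non-zero operator kills $\Lambda_c$, as one sees by taking commutators with $z$. So $F_kA_c$ embeds into a finite power of $\Lambda_c$ and is finitely generated. For almost all $c$ we have $A_c=\OO_c[\partial_z]$. Since $R$ is a Dedekind domain, it follows that
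\begin{equation}\label{complete}
F_kA\text{ is a finitely generated left $R$-module with completions }F_kA_c.
\end{equation}

\begin{lemma}\label{fibres}
For $f\in R\setminus\{0\}$ there are isomorphisms of right $A$-modules
$$A/fA\cong\bigoplus_c\Hom^{\mathrm{ct}}_{E}(\Lambda_c,\Lambda_c/f\Lambda_c)\cong\bigoplus_{c,i}(\Lambda_{c,i}^\vee)^{\,r_{c,i}\ord_c f}.$$
Moreover, $A=fA+Af$. In particular, $A$ is simple.
\end{lemma}

\begin{proof}
The natural map from $A$ to the middle term has kernel $fA$. It is surjective by Proposition \ref{density} and \eqref{complete}. The second isomorphism holds because $\Lambda_{c,i}/f\Lambda_{c,i}$ is a free $E_i$-module of rank $r_{c,i}\ord_cf$, and $E_i$ is isomorphic to its dual.

For the same reason, $f\Lambda_c$ is a direct summand of the $E$-module $\Lambda_c$. So right multiplication by $f$ is surjective on the middle term, and $A=fA+Af$. Finally, every non-zero ideal of $A$ contains some $f\in R\setminus\{0\}$.
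\end{proof}

\section{Finite generation and the class group}\label{sec:fg}

We first enlarge $V_c$ so that it carries an analogue of the operator $v\in A(p)$.

\begin{lemma}\label{balanced}
Every basic connection $V_c$ embeds into a basic connection $V_c'$ with a standard lattice $\Lambda'$ such that:

$(a)$ the lattice $\Lambda'\cap V_c$ is standard;

$(b)$ there are a finite-dimensional subspace $W'\subset\Lambda'$ and an operator $P\in\D_c$ of positive order such that $P\Lambda'=\Lambda'$ and $\D_cP$ is the annihilator of $W'$.
\end{lemma}

\begin{proof}
Let $t^m=z$ and $\theta=t\partial_t$. Let $\Sigma\subset\C$ be a finite set which is stable under the $m$-th roots of unity, and put
$$\Phi=\{c_1t^{-1}+\dots+c_dt^{-d}\mid c_l\in\Sigma\}.$$
Let $\Phi_0$ be a set of representatives for the orbits of $t\mapsto\zeta t$ on $\Phi$. Let $I\subset\C$ be a finite set whose elements are distinct modulo $\Z$, and let $\mu\geq1$. Define
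$$\Lambda'=\bigoplus_{\varphi\in\Phi_0}\ \bigoplus_{\alpha\in I}\ \bigoplus_{k<\mu}e^\varphi t^\alpha(\log t)^k\,\C[[t]],\qquad V_c'=\Lambda'[z^{-1}].$$
If the stabilizer of $\varphi$ has order $g$, then $e^\varphi t^\alpha\C((t))$ is the sum of the irreducible connections $e^\varphi t^{\alpha+j}\C((t^g))$, $0\leq j<g$. By fact (b), $V_c'$ is basic and $\Lambda'$ is standard. For a suitable choice of the parameters, $\mu\geq m_i$ and every $U_i\otimes J_\mu$ is a summand of $V_c'$. Embedding $U_i\otimes J_{m_i}$ by means of $\nu^{\mu-m_i}$, we get (a).

Let $W$ be the span of the formal expressions
$$e^\varphi t^{\alpha+j}(\log t)^k,\qquad\varphi\in\Phi,\quad\alpha\in I,\quad0\leq j<m,\quad0\leq k<\mu.$$
Let $W'$ be the part with $\varphi\in\Phi_0$, so that $\Lambda'=W'\oplus z\Lambda'$. Put $\ell=m\mu|I|$. There is a unique monic operator $P_0\in\C((t))[\theta]$ of order $\dim W$ which kills $W$. To construct it, list the expressions above by increasing $k$. The operator which kills an initial segment of the list sends the next expression to a non-zero element of $e^\varphi t^\alpha\C((t))$, since it commutes with $d/d\log t$. This element is killed by some $\theta-\theta(\varphi)-f$ with $f\in\C[[t]]$. So $P_0$ is a product of such factors, with $\ell$ factors for each $\varphi\in\Phi$.

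The space $W$ is spanned by the conjugates of $W'$ under the formal monodromy. Hence $P_0\in\D_c$, and $P_0$ generates the annihilator of $W'$ in $\D_c$.

For $\psi\neq\varphi$, let $d(\psi,\varphi)$ be the order of the pole of $\psi-\varphi$. The factorization gives
$$e^{-\varphi}P_0e^{\varphi}\in t^{-s}\big(\chi_\varphi(\theta)+t\,\C[[t]][\theta]\big),\qquad s=\ell\sum_{\psi\in\Phi\setminus\{\varphi\}}d(\psi,\varphi),$$
where $\chi_\varphi$ is a polynomial of degree $\ell$. The integer $s$ is divisible by $m$. It does not depend on $\varphi$, because $\Phi$ is a product of copies of $\Sigma$. Since $P_0$ kills $W$, the roots of $\chi_\varphi$ are exactly the $\alpha+j$ with $\alpha\in I$ and $0\leq j<m$, each of multiplicity $\mu$. So $\chi_\varphi(\alpha+j)\neq0$ for $j\geq m$. Therefore $P=t^{s-m}P_0\in\D_c$ maps $z\Lambda'$ bijectively onto $\Lambda'$. It kills $W'$, and (b) follows.
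\end{proof}

\begin{lemma}\label{fg}
The algebra $A=\D(C,V)$ is finitely generated.
\end{lemma}

\begin{proof}
Assume first that at each of the finitely many exceptional points the lattice $\Lambda_c$ has property (b) of Lemma \ref{balanced}. The restrictions to $W'$ of the elements of $A_c$ form an $\OO_c$-submodule of $\Hom_\C(W',\Lambda_c)$. It is generated by the restrictions of finitely many operators $Q_j\in A_c$. Let $N\geq1$ bound the orders of $P$ and of the $Q_j$ at all these points.

An element $Q\in A_c$ of order $k>N$ can be written as
$$Q=\sum f_jQ_j+Q'P,\qquad f_j\in\OO_c,\quad Q'\in F_{k-1}\D_c.$$
Since $P\Lambda_c=\Lambda_c$, we have $Q'\in A_c$. By induction, $F_kA_c\subset(F_NA_c)^k$ for $k\geq1$. At all other points this inclusion is clear. By \eqref{complete} and continuity of the product, the completion of the left $R$-module $(F_NA)^k$ at $c$ contains $(F_NA_c)^k$. Hence $F_kA\subset(F_NA)^k$, and $A$ is finitely generated.

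In general, Lemmas \ref{context} and \ref{fibres} and the Morita invariance of finite generation allow us to change the standard lattices. By Lemma \ref{balanced} we may therefore assume that $A$ contains an algebra $A'=\D(C,V')$ of the kind just treated. Let $A''$ be a finitely generated algebra between $A'$ and $A$. It is simple, because each of its non-zero ideals meets $R\setminus\{0\}\subset A'$. By Proposition \ref{structure}, it is determined by the non-zero subclasses $\CC_c(A'')\subset\CC_c(A')$, as its stable lattices are those of $A'$. There are only finitely many choices for these subclasses. So $A$ is the union of finitely many such algebras $A''$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
The algebra $A$ is simple and finitely generated by Lemmas \ref{fibres} and \ref{fg}. By Lemma \ref{fibres}, the connection $V(b)_c$ is a sum of summands of $V_c$. The description of $\CC_c(A)$ then follows from Lemma \ref{bounded}.

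Let $M$ be a non-zero right ideal, and choose $a\in M$ with $M\D=a\D$. We claim that the preimage of $\Lambda_c$ under $a$ is a lattice, equal to $\OO_c$ for almost all $c$. The second part holds wherever $V_c$ is trivial, $\Lambda_c=\OO_c$ and $a$ is non-singular. For the first part, embed $V_c$ into $V_c'$. For each $\varphi$ we have $e^{-\varphi}ae^{\varphi}\in t^{q}(\chi(\theta)+t\,\C[[t]][\theta])$ for some integer $q$ and some polynomial $\chi\neq0$. Since $\chi(\alpha+j)\neq0$ for $j\ll0$, vectors with a pole of high order cannot be mapped into $\Lambda_c$.

The claim gives $f\in R\setminus\{0\}$ such that $aP\in A$ implies $fP\in A$, for all $P\in\D$. So $aA\subset M\subset af^{-1}A$, and $M/aA$ has finite length by Lemma \ref{length}. Hence $A$ is right noetherian. The opposite algebra is ruled as well. By Propositions \ref{embed} and \ref{structure} and Lemma \ref{context}, it is Morita equivalent to an algebra of the same form. So $A$ is also left noetherian.
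\end{proof}

\begin{proof}[Proof of Proposition \ref{classgroup}]
A closed $A$-submodule of $\Gamma_{c,i}$ spans a subconnection of $U_{c,i}$. By Lemma \ref{unique} it is $0$ or $\Gamma_{c,i}$. So the right module $S_{c,i}=\Gamma_{c,i}^\vee$ is simple. Its linear dual recovers $c$ and $U_{c,i}$, so these modules are pairwise non-isomorphic. By Lemma \ref{fibres}, the multiplicity of $S_{c,i}$ in $A/fA$ is $m_{c,i}r_{c,i}\ord_cf$, and there are no other composition factors.

Thus the finitely generated $R$-torsion modules have finite length, and the $S_{c,i}$ are the simple ones among them. The localization sequence \cite[\S5]{Qu73} reads
$$K_1(\D)\to\bigoplus_{c,i}\Z S_{c,i}\to G_0(A)\to K_0(\D)\to0.$$
Since $\D$ is Euclidean, $K_0(\D)=\Z$ and $K_1(\D)$ is generated by $K^*$. Up to sign, the image of $f\in R\setminus\{0\}$ is the class of $A/fA$.
\end{proof}

\section{Proof of Proposition \ref{second}}\label{sec:last}

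Let $A=\D(C,V)$, and let $L\in A$ have order $N\geq1$, with $\ad L$ locally nilpotent. We use \name{Dixmier}'s observation \cite{Di68} that local nilpotence passes to leading forms and their Poisson bracket. The first step below is familiar from \cite{DG86} and \cite{BW07}.

\begin{lemma}\label{symbol}
There are a coordinate $u$ with $R=\C[u]$ and a divisor $n$ of $N$ such that the leading term of $L$ is a constant multiple of $u^{N-N/n}\partial_u^N$. Moreover, $A/uA$ is a finitely generated $\C[L]$-module.
\end{lemma}

\begin{proof}
Let $a\partial^N$ be the leading term of $L$. Consider the derivation $\tilde\partial=a^{1/N}\partial$ of $K(a^{1/N})$, and let $\xi$ be its symbol. The symbol of $L$ is $\xi^N$, and
$$\{\xi^N,f\xi^k\}=N\,\tilde\partial(f)\,\xi^{k+N-1}.$$
So $\tilde\partial$ is nilpotent on $f$ whenever $f\xi^k\in\gr A$. Applying this to $R$, we find an element $x$ with $\tilde\partial x=1$, and then $\gr A\subset\C[x,\xi]$. The normal ring $R$ lies in $\C[x]$. Hence $R=\C[u]$ for a polynomial $u(x)$ of some degree $n$.

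Take $\partial=\partial_u$. Then $u'(x)^N=a\in\C(u)$. If $u$ has ramification index $e$ at $x_0$, we get $N(e-1)=e\ord_{u(x_0)}a$. So $e$ depends only on $u(x_0)$, and each critical value contributes $n-n/e\geq n/2$ to $\deg u'=n-1$. Therefore $u=x^n$ up to affine changes of coordinates, and $a$ is a multiple of $u^{N-N/n}$.

The ring $\C[x,\xi]$ is finite over $\C[u,\xi^N]$, and hence so is $\gr A$. Thus $A=\sum_j\C[u]\,a_j\,\C[L]$ for finitely many $a_j$.
\end{proof}

After scaling $L$ and twisting $V$, we may assume that its leading coefficient is $u^{N-N/n}$ and that the coefficient of $\partial_u^{N-1}$ vanishes. Applying $(\ad u)^{N-1}$ to $L$, we get
\begin{equation}\label{field}
u^{N-N/n}\partial_u\in A.
\end{equation}
With $h=u\partial_u$ we can write $L=u^{-N/n}(h^N+b_1h^{N-1}+\dots+b_N)$, where $b_j\in\C(u)$ and $b_1$ is constant.

\begin{lemma}\label{fuchs}
All $b_j$ are regular at $u=0$.
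\end{lemma}

\begin{proof}
Suppose that $\eta=\max_j(-\ord_0b_j)/j$ is positive. Give $fh^j$ the degree $j\eta-\ord_0f$. The associated graded ring of $\D$ is the commutative ring $\C[u^{\pm1},h]$ with $\{h,u\}=u$. The leading form of $L$ is
$$G=u^{-N/n}\prod_{i=1}^N(h-\gamma_iu^{-\eta}).$$
The $\gamma_i$ are not all zero, and their sum is zero. So they take at least two different non-zero values. One of these values, say $\gamma$, has multiplicity $\mu\leq N/2$.

The derivation $\Delta=\{G,\cdot\}$ is nilpotent on $u$ and on the leading form of \eqref{field}. These two elements generate the field $\C(u,h)$, and $\Delta u=u\,\partial G/\partial h\neq0$. Hence $\C(u,h)=\kk(\tau)$, where $\kk=\ker\Delta$ and $\Delta\tau=1$, and $u\in\kk[\tau]$. The field $\kk$ is algebraic over $\C(G)$.

Define $\kappa>0$ by
\begin{equation}\label{kappa}
\mu\kappa=N/n+(N-\mu)\eta.
\end{equation}
Substitute $h=\gamma u^{-\eta}+yu^\kappa$, where $y$ is a new variable. The order in $u$ then defines a valuation $\upsilon$ on $\C(u,h)$. By \eqref{kappa}, $G$ equals a non-zero multiple of $y^\mu$ plus terms of positive order. So $\upsilon$ is trivial on $\C(G)$, and therefore on $\kk$. Moreover,
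$$\upsilon(u)=1,\qquad\upsilon(h)=-\eta,\qquad\upsilon(\Delta u)=1-\kappa.$$
It follows that $\upsilon$ belongs to an irreducible factor of $u\in\kk[\tau]$, of some multiplicity $e$. Its value group is $\frac1e\Z$, and $\upsilon(\Delta u)=1-\frac1e$. Hence $\kappa=\frac1e\leq\eta$. Now \eqref{kappa} gives $\mu\kappa>(N-\mu)\eta\geq\mu\kappa$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{second}]
By Lemma \ref{symbol} we have $C=\mathbb{A}^1$. For $c\neq0$, the $\OO_c$-module $\Lambda_c$ is stable under $\partial_u$ by \eqref{field}. So $V_c$ is trivial.

Each module $S_{0,i}=\Gamma_{0,i}^\vee$ is an infinite-dimensional subquotient of $A/uA$. By Lemma \ref{symbol} it is finitely generated over $\C[L]$, so $S_{0,i}L\neq S_{0,i}$. Passing to duals, we see that $L$ kills a non-zero vector of $\Gamma_{0,i}$. Thus $U_{0,i}$ is a quotient of $\D_0/\D_0L$. It is regular singular by Lemma \ref{fuchs} and fact (c).
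\end{proof}

\end{document}
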